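# Topological Invariance of Weights for Singularities of Large Multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every dimension $n$ the embedded topological type of a weighted homogeneous isolated hypersurface singularity of multiplicity at least $C(\log n)^4$ determines its weights, where $C$ is an absolute constant. Zariski's multiplicity question therefore has an affirmative answer for two weighted homogeneous isolated singularities as soon as one of them has multiplicity in this range, although it fails for multiplicities two and three. If both multiplicities are at least $C(\log\log n)^2$, the cobordism class of the link already determines the weights. For real Seifert forms this second bound is best possible apart from the exponent.

---

The most accessible topological invariants of an isolated hypersurface singularity are the traces of the powers of its monodromy $h$. Let $f$ be a polynomial in $n$ variables with an isolated critical point at the origin, weighted homogeneous of degree one for positive rational weights $w_1,\dots,w_n$. We call such an $f$ a *weighted homogeneous singularity*. After a change of coordinates we may assume $w_i\le 1/2$, and the weights are then unique up to order [Sa]. This normalization is used throughout. By [MO], the traces on the reduced homology of the Milnor fiber satisfy

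$$|\operatorname{tr}h^l|=\prod_{i:\ lw_i\in\mathbb Z}\Big(\frac1{w_i}-1\Big).$$

The weights also give the multiplicity:

$$m(f)=\lceil 1/\max w_i\rceil . \tag{1}$$

Indeed, every monomial of $f$ has degree at least $1/\max w_i$. On the other hand, since the singularity is isolated, $f$ contains for each $i$ a monomial $z_i^az_j$ (possibly with $j=i$), and then $a<1/w_i$.

Two singularities $f,g$ have the *same topological type* if the germs $(\mathbb C^n,f^{-1}(0))$ and $(\mathbb C^n,g^{-1}(0))$ are homeomorphic. Zariski [Z] asked whether this forces $m(f)=m(g)$. For weighted homogeneous singularities there is the stronger question whether it forces equality of the weights; see [S1, S3].

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $f$ and $g$ be weighted homogeneous singularities in $n\ge3$ variables with the same topological type. If*

$$m(f)\ge C(\log n)^4,$$

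*then $f$ and $g$ have the same weights. In particular, they have the same multiplicity and the same spectrum.*

Nothing is assumed about $m(g)$. All constants in this paper are effective, but we have not tried to make them small.

**Example.** The traces alone do not determine the weights. The polynomials $x^{11}+xy^2$ and $x^4y+xy^3$ have weights $(1/11,5/11)$ and $(2/11,3/11)$. Since $10\cdot\frac65=\frac92\cdot\frac83$, their monodromies have the same characteristic polynomial. Their multiplicities are $3$ and $4$.

Invariance of the weights was proved for $n=2$ in [YS2], for $n=3$ in [S1] and [XY], and for pairs of Brieskorn polynomials in [YS1]. Multiplicity is also constant in families with constant Milnor number [G, OS, FP]. For arbitrary pairs some restriction is necessary. The recent preprint [O1] constructs, in a very large number of variables, weighted homogeneous singularities of the same topological type with multiplicities $2$ and $3$. A counterexample to Zariski's question in four variables is given in [O2].

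Theorem 1 says that in each dimension the weighted homogeneous counterexamples have bounded multiplicity. Equivalently, a counterexample involving multiplicity $m$ needs at least $\exp(cm^{1/4})$ variables. The theorem does not decide the cases below its threshold, and it does not compare a weighted homogeneous germ with an arbitrary one.

The information missing from the traces is supplied by equivariant signatures. The spectrum of $f$ is the finite multiset of rational numbers $\alpha$ defined by

$$\sum_\alpha t^\alpha=\prod_{i=1}^n\frac{t^{w_i}-t}{1-t^{w_i}} .$$

**Definition.** For an integer $k$, put $P_k(f)=\sum_\alpha\exp(\pi ik\alpha)$.

These numbers are the Fourier coefficients of the spectrum modulo $2$. Substituting $t^x=\exp((\pi ik+s)x)$ and letting $s\to0$ gives

$$P_{2l}(f)=(-1)^{\#\{i:\ lw_i\notin\mathbb Z\}}\prod_{i:\ lw_i\in\mathbb Z}\Big(\frac1{w_i}-1\Big), \tag{2}$$

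$$P_k(f)=i^n\prod_{j=1}^n\cot\frac{\pi kw_j}2\qquad\text{if $k$ is odd and no $kw_j$ is an integer.} \tag{3}$$

We use three known facts.

(A) Isolated singularities of the same topological type in $n\ge3$ variables have Seifert forms that are isomorphic up to sign and transposition [K, S2].

(B) For weighted homogeneous singularities in $n$ variables, the real Seifert form and the spectrum modulo $2$ determine each other [St, N, S3]. Explicitly, up to a sign depending only on $n$, the sesquilinear extension of the form is congruent to the diagonal form with entries $\exp\pi i(\alpha-n/2)$.

(C) Cobordant algebraic knots have Witt equivalent real Seifert forms. For weighted homogeneous $f,g$ in $n$ variables, Witt equivalence over $\mathbb R$ means that $P_k(f)=P_k(g)$ for all odd $k$ [BS].

Changing the sign of the form in (B) negates the diagonal entries, and transposing it conjugates them. Thus *all the numbers $|P_k(f)|$ are invariants of the topological type*. When both multiplicities are large, the odd values of $k$ suffice and the threshold is much lower.

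**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $f$ and $g$ be weighted homogeneous singularities in $n\ge3$ variables, both of multiplicity at least $C(\log\log n)^2$. If $|P_k(f)|=|P_k(g)|$ for all odd $k$, then $f$ and $g$ have the same weights. This applies if they have the same topological type, and also if their links are cobordant knots.*

Singularities with the same weights have isotopic links. So in this range Theorem 2 answers affirmatively Durfee's question [D] whether cobordant algebraic knots are isotopic. The answer is negative in general [DM].

We turn to the proofs. Identities between products of cotangents were used in [S3] for three variables and in [BS] for Brieskorn polynomials. To handle an unbounded number of factors, we group the weights by denominator and study one maximal denominator at a time.

Put $e(x)=\exp(2\pi ix)$ and

$$\lambda(x)=\log\Big|\cot\frac{\pi x}2\Big|=2\sum_{j\ge1,\ j\text{ odd}}\frac{\cos\pi jx}{j}\qquad(x\notin\mathbb Z).$$

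For $0<w<1/2$, let $\nu(w)$ be the number of weights of $f$ equal to $w$ minus the corresponding number for $g$. Extend $\nu$ to $\mathbb Q/2\mathbb Z$ by setting it equal to zero on $\frac12\mathbb Z$ and requiring

$$\nu(-w)=\nu(w),\qquad \nu(w+1)=-\nu(w). \tag{4}$$

The support of $\nu$ has at most $8n$ points. Since $f$ and $g$ have the same number of variables, their weights agree exactly when $\nu=0$. The function $\lambda$ also has the symmetries (4), and it vanishes at $1/2$. Hence, whenever (3) applies to both $f$ and $g$, the equality $|P_k(f)|=|P_k(g)|$ reads

$$\sum_{w\in\mathbb Q/2\mathbb Z}\nu(w)\lambda(kw)=0. \tag{5}$$

Let $X_N\subset\mathbb Q/2\mathbb Z$ be the set of fractions with denominator $N$ in lowest terms. Given a finite set $V$ of odd integers greater than $1$, call $k$ *admissible* if it is positive, odd, and divisible by no member of $V$.

**Theorem 3.** *Let $\nu$ be a finitely supported function satisfying (4). Suppose that for every admissible $k$, no $kw$ with $\nu(w)\neq0$ is an integer and (5) holds. Let $N$ be maximal for divisibility among the denominators occurring in the support of $\nu$. Then*

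$$\nu=\sum_{v\in V,\ v\mid N}\nu_v\qquad\text{on }X_N,$$

*where $\nu_v$ is a complex function on $\frac1N\mathbb Z/2\mathbb Z$ of period $2/v$.*

If $V$ contains all odd primes dividing the denominators, this is the classical character argument for cyclotomic units [F, E], familiar from the classification of lens spaces [AB]. For Theorem 1 we also need to use the values of $k$ that are not prime to $N$.

*Proof.* Write $M^*=M$ for odd $M$ and $M^*=2M$ for even $M$. Consider the points $2a/M^*$ with $a\in(\mathbb Z/M^*)^\times$. For even $M$ they are all of $X_M$. For odd $M$ they are the points with even numerator, and the remaining points are their translates by $1$. Translation by $2/v$, for $v\mid M$, preserves the parity of the numerator. By (4), it is therefore enough to decompose the function $a\mapsto\nu(2a/N^*)$. We expand it in characters.

Let $\chi$ be a primitive Dirichlet character of conductor $q$. When $q\mid M^*$, put

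$$\gamma_M=\sum_{a\in(\mathbb Z/M^*)^\times}\nu(2a/M^*)\chi(a),\qquad \ell_M=M^*/q .$$

If $\gamma_M\ne0$, then $\chi$ is even by (4). Moreover $\ell_M$ is odd. Otherwise $M$ is even and $q\mid M$, and the substitution $a\mapsto a+M$ changes the sign of $\gamma_M$.

Suppose that $\gamma_N\neq0$, and write $\ell=\ell_N$. If some $v\in V$ divides $\ell$, then $v\mid N$ and $\bar\chi(a)$ has period $N^*/v$ in $a$. This is period $2/v$ in $w=2a/N^*$. So it suffices to show that $\ell$ is not admissible.

Assume that it is. Then $q>1$, since otherwise $\ell=N$ and $\ell w$ is an integer for $w\in X_N$. Let $D$ be a common multiple of the members of $V$ and of the denominators in the support. If $d\mid\ell$ and $t>0$ is prime to $2D$, then $dt$ is admissible. Multiply (5) for $k=dt$ by $\bar\chi(t)$, and average over $t\in(\mathbb Z/2D)^\times$. The denominators $M$ with $q\nmid M^*$ drop out, leaving

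$$\sum_{M:\ \gamma_M\ne0}\frac{\kappa_M\gamma_M}{\varphi(M^*)}\,T_M(d)=0,\qquad T_M(d)=\sum_{a\in(\mathbb Z/M^*)^\times}\bar\chi(a)\lambda(2da/M^*). \tag{6}$$

Here $\kappa_M=2$ for odd $M$ and $\kappa_M=1$ for even $M$.

Let $\tau\neq 0$ be the Gauss sum of $\bar\chi$, and let $\mu$ be the Möbius function. Removing the condition $(a,\ell_M)=1$ by Möbius inversion gives

$$\sum_{a\in(\mathbb Z/M^*)^\times}\bar\chi(a)e(ar/M^*)=\tau\sum_{b\mid(r,\ell_M)}b\,(\mu\bar\chi)(\ell_M/b)\,\chi(r/b).$$

Insert this, with $r=jd$, into the Fourier series of $\lambda$. The condition $b\mid jd$ says that $j$ is a multiple of the odd number $b/(b,d)$. We obtain

$$T_M(d)=2\tau\Big(1-\frac{\chi(2)}2\Big)L(1,\chi)\sum_{b\mid\ell_M}(\mu\bar\chi)(\ell_M/b)\,\Theta(b,d),$$

where $\Theta(b,d)=(b,d)\,\chi\big(d/(b,d)\big)$. The factor in front of the sum is nonzero by Dirichlet's theorem, and it is independent of $M$ and $d$.

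Next, by multiplicativity,

$$\sum_{d\mid\ell}(\mu\chi)(\ell/d)\,\Theta(b,d)=\prod_{p^y\,\|\,\ell}\big[\Theta(p^x,p^y)-\chi(p)\Theta(p^x,p^{y-1})\big],$$

where $p^x$ is the exact power of $p$ in $b$. The bracket is $0$ if $x<y$, and it is $p^{y-1}(p-\chi(p))\ne0$ if $x\ge y$. Thus the sum is nonzero exactly when $\ell\mid b$.

Multiply (6) by $(\mu\chi)(\ell/d)$ and sum over $d\mid\ell$. Only those $M$ with $\ell\mid\ell_M$ survive. For these $M^*/N^*$ is an odd integer, so $N\mid M$, and maximality gives $M=N$. For $M=N$ only $b=\ell$ survives, and its contribution is a nonzero multiple of $\gamma_N$. Hence $\gamma_N=0$, a contradiction. $\square$

One case of the problem needs no bound on the multiplicity.

**Corollary.** *Let $f,g$ be weighted homogeneous singularities of the same topological type in $n\ge3$ variables. If every weight of $f$ has even denominator, then $f$ and $g$ have the same weights.*

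*Proof.* By (2), $|P_{2l}(g)|=|P_{2l}(f)|=1$ for odd $l$. Since $1/w-1>1$ for $w<1/2$, no weight of $g$ has odd denominator. If $\nu\ne0$, Theorem 3 with $V$ empty gives a contradiction. $\square$

A function of period $2/v$ is spread evenly around the circle. We now estimate how far a sum of such functions can be concentrated when its support is small.

**Definition.** Let $Q$ be odd. A *relation modulo $Q$* is a function $c:(\mathbb Z/Q)^\times\to\mathbb C$ of the form $\sum_{p\mid Q}c_p$, where $p$ runs over primes and $c_p(a)$ depends only on $a$ modulo $Q/p$. The only relation modulo $1$ is zero.

**Theorem 4.** *Let $c$ be a nonzero relation modulo $Q$ whose support has at most $s$ elements. Suppose that the points $a/Q$ with $c(a)\ne0$ lie in a closed arc of $\mathbb R/\mathbb Z$ of length $\varepsilon$. Then for every $B\ge16$,*

$$\varepsilon+\frac{2\log_2s}{B}\ \ge\ \delta(B):=\prod_{3\le p\le B}\Big(1-\frac2p\Big). \tag{7}$$

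*Consequently $\varepsilon\ge c_0(\log\log s)^{-2}$ for $s\ge16$, with an absolute constant $c_0>0$.*

Large primes are removed by slicing, as in the work of Mann [M] and of Conway and Jones [CJ] on vanishing sums of roots of unity. The additional observation is that the arc has to be lengthened only when the support is halved.

*Proof.* Suppose that (7) fails. Note that $\delta(B)<1/4$.

Let $p>B$ be a prime factor of $Q$, and write $Q=p^rQ'$ with $p\nmid Q'$. Write $a/Q=b/p^r+a'/Q'$ modulo $1$, and define the slices $c_b(a')=c(a)$. If $I$ is the given arc, the support of $c_b$ lies in $I-b/p^r$. If $b\equiv b'\pmod{p^{r-1}}$, the term $c_p$ cancels from $c_b-c_{b'}$, so this difference is a relation modulo $Q'$.

Choose $b_0$ with $c_{b_0}\ne0$, and consider the units $b\equiv b_0\pmod{p^{r-1}}$. The points $b/p^r$ are the vertices of a regular $p$-gon, with one vertex omitted if $r=1$. Consecutive points are at most $2/p$ apart. There are two cases.

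If one of these slices is zero, then $c_{b_0}$ is itself a nonzero relation modulo $Q'$. Neither the size of the support nor the length of the arc has increased.

Otherwise, form the differences of cyclically consecutive slices. At least four of them are nonzero. If not, the slices fall into at most three runs of equal slices. The slices of a run have a common support point, so their points $b/p^r$ lie in an arc of length $\varepsilon$. This gives $p-1\le3(\varepsilon p+1)$, which is impossible for $\varepsilon<1/4$ and $p>16$. The support sizes of all the differences add up to at most twice that of $c$. So some difference is a nonzero relation modulo $Q'$ with at most half as many support points as $c$. It lies in an arc of length at most $\varepsilon+2/p$.

Repeat this step for every prime greater than $B$. The second case occurs at most $\log_2s$ times, so all the arcs that arise have length less than $\delta(B)$. We are reduced to a nonzero relation $c$ modulo $Q$ for which all prime factors of $Q$ are at most $B$ and $\varepsilon<\delta(B)$.

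Put $\Pi(a)=\prod_{p\mid Q}(1-e(a/p))$. This function on $\mathbb Z/Q$ is nonzero exactly on the units. At least $\delta(B)Q$ residues $j$ modulo $Q$ have the property that, for each $p\mid Q$, neither $j$ nor $j+Q/p$ is divisible by $p$. For such $j$, the function $\Pi(a)e(ja/Q)$ is a combination of characters $e(\xi a/Q)$ with $\xi$ prime to $Q$. It therefore sums to zero on every coset of every subgroup of prime order, and so

$$\sum_a c(a)\Pi(a)\,e(j/Q)^a=0 .$$

Represent the support of $c$ by integers in an interval of length $\varepsilon Q$. After division by a monomial, $\sum_a c(a)\Pi(a)z^a$ is a nonzero polynomial of degree at most $\varepsilon Q$ with at least $\delta(B)Q$ roots. This contradiction proves (7).

By Mertens' theorem, $\delta(B)\gg(\log B)^{-2}$. Take $B=B_0(\log_2s)^2$ with $B_0$ a large absolute constant. Then $2\log_2s/B\le\delta(B)/2$, and the last assertion follows. $\square$

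Theorems 3 and 4 combine as follows. Let $\nu\ne0$ come from two singularities in $n\ge3$ variables, suppose that it satisfies the hypotheses of Theorem 3, and let $N$ be a maximal denominator. *If all points of $X_N$ in the support of $\nu$ are within distance $\rho$ of $\frac12\mathbb Z$, then*

$$4\rho\ \ge\ c_0(\log\log 8n)^{-2}. \tag{8}$$

To see this, let $Q$ be the odd part of $N$. Write one support point in $X_N$ as $w'+2a_0/Q$, where the denominator of $w'$ is a power of $2$. The point $w=w'+2a/Q$ lies in $X_N$ exactly when $a$ is a unit modulo $Q$. Define $c(4a)=\nu(w'+2a/Q)$. A function of period $2/v$ has period $2/p$ for each prime $p\mid v$, so $c$ is a nonzero relation modulo $Q$ by Theorem 3. Since $4a/Q=2w-2w'$, its support lies in an arc of length $4\rho$. Now apply Theorem 4.

*Proof of Theorem 2.* Let $V$ be the set of odd primes dividing the denominator of some weight of $f$ or $g$. Then (3), and hence (5), holds for every admissible $k$. Let $m$ be the smaller of the two multiplicities. By (1), all the weights are less than $1/(m-1)$. If $\nu\ne0$, then (8) holds with $\rho=1/(m-1)$. This is false when $C$ is large. $\square$

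In Theorem 1 the weights of $g$ may lie anywhere in $(0,1/2]$. What is known is that $\nu\le0$ on most of this interval. We use this sign condition by pairing $\nu$ with a test function that is nonnegative on $(0,1/2)$ and orthogonal to all the periodic functions in Theorem 3.

*Proof of Theorem 1.* Put $m=m(f)$. The weights of $f$ are less than $1/(m-1)$, so their denominators are at least $m$. By (2), $|P_{2l}(g)|=|P_{2l}(f)|=1$ for $1\le l<m$. Hence every weight of $g$ other than $1/2$ also has denominator at least $m$.

Let $V$ be the set of odd denominators of weights of $f$ and $g$. All its members are at least $m$, and the hypotheses of Theorem 3 hold. Suppose that $\nu\neq0$, and let $N$ be a maximal denominator in its support.

Let $J$ be the least odd integer with $J-1\ge\log_2n$, and put $H=J+2$. Then $J\ge3$, and $m>H^4$ if $C$ is large. We claim that every $w_0\in X_N\cap(0,1/2)$ with $\nu(w_0)\ne0$ satisfies

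$$\operatorname{dist}\big(w_0,\{0,\tfrac12\}\big)\le\frac{2^{27}}{m-1}. \tag{9}$$

By (4) and (8), this gives $m\ll(\log\log 8n)^2$, contrary to the hypothesis. So it remains to prove (9).

If $\nu(w_0)>0$, then $w_0$ is a weight of $f$ and (9) is clear. Let $w_0=u_0/N$ with $\nu(w_0)<0$. For each prime $p\mid N$ choose a nonzero residue $t_p$ modulo $p$, as follows.

(i) If $p=2$, or if $p\le H$ and $p^2\mid N$, take $t_p=1$.

(ii) If $p\le H$ is odd and $p^2\nmid N$, take $t_p$ with $2Nt_p/p\equiv2\pmod p$.

(iii) If $p>H$, require that $2Nt_p/p$ be congruent modulo $p$ to no odd integer in $[-J,J]$. Require also that $t_pu_0$ be congruent to an integer within $H/2$ of $p/2$.

In (iii), the first condition excludes at most $H-1$ values of $t_p$, and the second allows $H+1$ nonzero values. So the choice is possible. For $w=u/N\in\frac1N\mathbb Z/2\mathbb Z$ define

$$\psi(w)=\cos(\pi w)\,\sin^{J-1}(\pi w)\,\Phi(u),\qquad \Phi(u)=\prod_{p\mid N}\sin^2\frac{\pi t_pu}{p}.$$

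This function vanishes off $X_N$, has the symmetries (4), and is nonnegative on $(0,1/2)$. It is a linear combination of characters $e(\xi u/2N)$ with

$$\xi=j+\sum_{p\mid N}\epsilon_p\,\frac{2Nt_p}p,\qquad j\text{ odd},\quad|j|\le J,\quad\epsilon_p\in\{0,1,-1\}.$$

We show that the odd part of $(\xi,N)$ divides $j^2(j^2-4)$. Let $p^r$ be the exact power of an odd prime $p$ in $N$. Modulo $p^r$, the terms of the sum belonging to other primes vanish.

- If $p>H$, then $p\nmid\xi$ by (iii).
- If $p\le H$ and $r=1$, then $p\mid\xi$ implies $p\mid j(j^2-4)$, by (ii).
- If $p\le H$ and $r\ge2$, then $\xi\equiv j\pmod{p^{r-1}}$, and so $(\xi,p^r)$ divides $j^2$.

The integer $j^2(j^2-4)$ is nonzero and has absolute value less than $H^4<m$. Hence no $v\in V$ divides both $N$ and $\xi$. It follows that $\psi$ sums to zero over each coset of $\frac2v\mathbb Z/2\mathbb Z$, for every $v\in V$ dividing $N$. By Theorem 3 and the symmetries (4),

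$$\sum_{w\in X_N,\ 0<w<1/2}\nu(w)\psi(w)=0 .$$

The positive terms come from weights of $f$, and $\nu(w_0)\le-1$. Therefore

$$\psi(w_0)\le n\Big(\frac{\pi}{m-1}\Big)^{J-1}. \tag{10}$$

Next we bound $\Phi(u_0)$ from below. A prime $p\le H$ contributes at least $\sin^2(\pi/p)\ge p^{-2}$. Since $\prod_{p\le H}p\le4^H$, these primes together contribute at least $16^{-H}$. By (iii), a prime $p>H$ contributes at least $\cos^2(\pi H/2p)$. The product formula for the cosine and Bernoulli's inequality give

$$\cos\frac{\pi x}2=\prod_{k\ge1,\ k\text{ odd}}\Big(1-\frac{x^2}{k^2}\Big)\ge(1-x^2)^{\pi^2/8}\ge(1-x^2)^{3/2}\qquad(0\le x\le1).$$

So the primes greater than $H$ together contribute at least

$$\prod_{k>H}\Big(1-\frac{H^2}{k^2}\Big)^3=\binom{2H}{H}^{-3}\ge64^{-H}.$$

Thus $\Phi(u_0)\ge2^{-10H}$, however many prime factors $N$ has.

Let $\rho_0\le1/4$ be the distance in (9). Both $\cos\pi w_0$ and $\sin\pi w_0$ are at least $2\rho_0$, and one of them is at least $2^{-1/2}$. So (10) yields

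$$2^{-1/2}(2\rho_0)^{J-1}\,2^{-10H}\le n\Big(\frac\pi{m-1}\Big)^{J-1}.$$

Since $n\le2^{J-1}$, $J-1\ge2$ and $H\le\frac52(J-1)$, we get $2\rho_0\le2^{26+1/4}\pi/(m-1)$. This implies (9). $\square$

Our last result shows that the iterated logarithm in Theorem 2 cannot be removed. It implies that the exponent $2$ there cannot be replaced by any number less than $1$.

**Theorem 5.** *For every $m\ge3$ there are weighted homogeneous singularities $f,g$, in the same number $n$ of variables and both of multiplicity at least $m$, with isomorphic real Seifert forms and different weights, such that*

$$\log\log n\ll m\log m .$$

The realization of weights by chains and their tails, and the use of pure powers to annihilate unwanted Fourier coefficients, are taken from [O1]. There the required relation comes from the triple angle formula and a machine computation. Here it comes from the box principle.

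*Proof.* Let $Y=\exp(Am\log m)$, with $A$ a large absolute constant. Let $D$ be the product of the odd primes up to $Y$, so that $\log D\asymp Y$. Let $W$ be the set of fractions in $\frac1D\mathbb Z\cap(0,1/m)$ whose denominator exceeds $mY$. At most $(mY)^2$ fractions are excluded by the last condition, so $|W|\ge D/2m$.

Consider the following linear forms in $x\in\mathbb Z^W$:

(a) the form $2\sum_w x_w\lambda(kw)$, for each odd $k$ modulo $2D$ with $(k,D)<m$;

(b) the forms $\sum_{w\in X_N}x_w$ and $\sum_{w\in X_N}x_w\operatorname{ord}_p(1/w-1)$, for each $N\mid D$ and each prime $p<N$.

The number of forms of type (a) is

$$\varphi(D)\sum_{d\mid D,\ d<m}\frac1{\varphi(d)}\ll\frac{D\log m}{\log Y}=\frac D{Am}.$$

The number of type (b) is $\ll\sum_{N\mid D}N/\log 2N\ll D\log Y/Y$. For large $A$ there are thus at most $|W|/2$ forms in all.

Their coefficients are at most $2\log D$ in absolute value. On $\{0,\dots,D^2\}^W$, the values of each form are therefore covered by at most $D^4$ half-open intervals of length $1/2$. Since $(D^2+1)^{|W|}>(D^4)^{|W|/2}$, two vectors fall in the same interval for every form. Their difference $x$ is nonzero, satisfies $|x_w|\le D^2$, and makes every form less than $1/2$ in absolute value. The forms (b) take integer values, so they vanish at $x$.

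For $k$ as in (a), put

$$\beta_k=\prod_{w\in W}\cot(\pi kw/2)^{2x_w}.$$

The denominator of $kw$ divides $D$ and exceeds $Y$, so it has at least two odd prime factors. Hence both $1\pm\exp(\pi ikw)$ are algebraic units, and so is $\beta_k$. The conjugates of $\beta_k$ are the positive numbers $\beta_{kt}$ with $t$ prime to $2D$, and $|\log\beta_{kt}|<1/2$. Every conjugate of the algebraic integer $\beta_k-1$ thus has absolute value less than $1$. So $\beta_k=1$.

For $w\in W$ put $w_1=w$, $a_i=\lfloor1/w_i\rfloor$ and $w_{i+1}=1-a_iw_i$, stopping when $w_{r+1}=0$. The $w_i$ decrease strictly and lie in $\frac1D\mathbb Z$. They are the weights of the chain singularity

$$F_w=z_1^{a_1}z_2+\dots+z_{r-1}^{a_{r-1}}z_r+z_r^{a_r}.$$

Let $F'_w$ be the chain, possibly empty, obtained by omitting $z_1$ and the first monomial. Define $f$ as the sum, in disjoint variables, of

- $2x_w$ copies of $F_w$ for each $w$ with $x_w>0$,
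- $2|x_w|$ copies of $F'_w$ for each $w$ with $x_w<0$,
- one power $z^v$ for each divisor $v\ge m$ of $D$.

Define $g$ in the same way from $-x$. The weights of $f$ and $g$ differ by $2x\neq0$. Since $\sum x_w=0$, the two polynomials have the same number $n$ of variables, and $n\le D^5$. This gives the stated bound on $n$. All weights are at most $1/m$, so both multiplicities are at least $m$.

It remains to compare the numbers $P_k$. For even $k$ they agree by (2) and the vanishing of the forms (b). Let $k$ be odd, and put $v=(k,D)$. If $v<m$, then (3) applies and $P_k(f)/P_k(g)=\beta_k=1$. If $v\ge m$, then $P_k(z^v)=\sum_{j=1}^{v-1}(-1)^j=0$. As $P_k$ is multiplicative for sums in disjoint variables, $P_k(f)=P_k(g)=0$. The spectra therefore agree modulo $2$, and (B) completes the proof. $\square$

Theorem 5 concerns real Seifert forms only, and we make no claim about the topological types of these examples. We do not know whether the bound in Theorem 1 can be lowered to a power of $\log\log n$.

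The proofs of Theorems 1 and 2 use the topology only through the real Seifert form. A semiquasihomogeneous germ has the same Seifert form and multiplicity as its principal part, so both theorems hold for such germs as well.

## References

[AB] M. F. Atiyah and R. Bott, *A Lefschetz fixed point formula for elliptic complexes. II*, Ann. of Math. **88** (1968), 451–491.

[BS] V. Blanlœil and O. Saeki, *Cobordism of algebraic knots defined by Brieskorn polynomials*, Tokyo J. Math. **34** (2011), 429–443; arXiv:0903.4253.

[CJ] J. H. Conway and A. J. Jones, *Trigonometric diophantine equations*, Acta Arith. **30** (1976), 229–240.

[DM] P. Du Bois and F. Michel, *Cobordism of algebraic knots via Seifert forms*, Invent. Math. **111** (1993), 151–169.

[D] A. H. Durfee, *Fibered knots and algebraic singularities*, Topology **13** (1974), 47–59.

[E] V. Ennola, *On relations between cyclotomic units*, J. Number Theory **4** (1972), 236–247.

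[FP] J. Fernández de Bobadilla and T. Pełka, *Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families*, Ann. of Math. **200** (2024), 153–299.

[F] W. Franz, *Über die Torsion einer Überdeckung*, J. Reine Angew. Math. **173** (1935), 245–254.

[G] G.-M. Greuel, *Constant Milnor number implies constant multiplicity for quasihomogeneous singularities*, Manuscripta Math. **56** (1986), 159–166.

[K] H. C. King, *Topological type of isolated critical points*, Ann. of Math. **107** (1978), 385–397.

[M] H. B. Mann, *On linear relations between roots of unity*, Mathematika **12** (1965), 107–117.

[MO] J. Milnor and P. Orlik, *Isolated singularities defined by weighted homogeneous polynomials*, Topology **9** (1970), 385–393.

[N] A. Némethi, *The real Seifert form and the spectral pairs of isolated hypersurface singularities*, Compositio Math. **98** (1995), 23–41.

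[O1] OpenAI, *Ambiently homeomorphic isolated hypersurfaces of multiplicities two and three*, preprint, September 2026, github.com/openai/math.

[O2] OpenAI, *Ambiently homeomorphic isolated hypersurface germs in $\mathbb C^4$ with multiplicities four and five*, preprint, September 2026, github.com/openai/math.

[OS] D. B. O'Shea, *Topologically trivial deformations of isolated quasihomogeneous hypersurface singularities are equimultiple*, Proc. Amer. Math. Soc. **101** (1987), 260–262.

[S1] O. Saeki, *Topological invariance of weights for weighted homogeneous isolated singularities in $\mathbb C^3$*, Proc. Amer. Math. Soc. **103** (1988), 905–909.

[S2] O. Saeki, *Topological types of complex isolated hypersurface singularities*, Kodai Math. J. **12** (1989), 23–29.

[S3] O. Saeki, *Real Seifert form determines the spectrum for semiquasihomogeneous hypersurface singularities in $\mathbb C^3$*, J. Math. Soc. Japan **52** (2000), 409–431.

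[Sa] K. Saito, *Quasihomogene isolierte Singularitäten von Hyperflächen*, Invent. Math. **14** (1971), 123–142.

[St] J. H. M. Steenbrink, *Intersection form for quasi-homogeneous singularities*, Compositio Math. **34** (1977), 211–223.

[XY] Y. Xu and S. S.-T. Yau, *Classification of topological types of isolated quasi-homogeneous two dimensional hypersurface singularities*, Manuscripta Math. **64** (1989), 445–469.

[YS1] E. Yoshinaga and M. Suzuki, *On the topological types of singularities of Brieskorn–Pham type*, Sci. Rep. Yokohama Nat. Univ. Sect. I **25** (1978), 37–43.

[YS2] E. Yoshinaga and M. Suzuki, *Topological types of quasihomogeneous singularities in $\mathbb C^2$*, Topology **18** (1979), 113–116.

[Z] O. Zariski, *Some open questions in the theory of singularities*, Bull. Amer. Math. Soc. **77** (1971), 481–491.
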